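\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\zl}{\underline z}
\newcommand{\zh}{\overline z}
\newcommand{\xl}{\underline x}
\newcommand{\xh}{\overline x}

\begin{document}

\title{\textbf{Monotone Equilibrium in Matching Markets\\ with Signaling and Arbitrary Type Distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the competitive signaling equilibrium (CSE) of Han, Sam, and Shin when type distributions may have atoms and gaps and utilities need be neither quasilinear nor concave. For any interval of reactions, a CSE that passes Criterion D1 exists under continuity, monotonicity, and single crossing for senders alone. Receiver types may be multidimensional. Under single crossing on both sides, smoothness, and boundary conditions, D1 payoffs are indexed by the choice of one marginal receiver at each rank where both distributions have a gap. They are unique if there is no such rank. In the quasilinear model with unrestricted reactions, they are unique only in that case. Finally, stronger monotonicity characterizes D1 for all admissible utilities exactly when the set of sender types is an interval.
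\end{abstract}

\section{Introduction}

In a matching market with signaling, a sender's action determines both what receivers believe about her and which receiver she obtains. Han, Sam, and Shin (2024a, henceforth HSS) model such markets through competitive signaling equilibrium (CSE) and obtain two main results. The first says that, under single-crossing conditions, a CSE passes Criterion D1 if and only if it is monotone in the stronger set order. The second says that such a CSE exists and is unique for any interval of feasible reactions.

The second result is much less general than the first. It assumes quasilinear utilities, a concave surplus, positive densities on both sides, and a Lipschitz condition on a differential equation. Han, Sam, and Shin (2024b) remove quasilinearity but still rely on concavity and on a Lipschitz differential system. This approach does not reach a market with two ability levels, or with a few classes of firms, where actions can jump and identical senders can act differently. We settle existence and uniqueness for arbitrary compactly supported type distributions.

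\paragraph{Stronger monotone CSE}
Every D1 equilibrium is stronger monotone, separates below the ceiling on reactions, and pools only at the ceiling. The converse holds when the sender's type set is an interval, even with atoms and mixed strategies. It fails for \emph{every} other type set (Theorem \ref{th:mon}). We therefore use D1 as the selection criterion.

\paragraph{Existence}
A D1 equilibrium exists for every pair of distributions and every interval of reactions (Theorem \ref{th:ex}). No differentiability, concavity, or quasilinearity is needed. No single-crossing condition is placed on receivers, whose types may lie in any compact metric space.

\paragraph{Characterization and uniqueness}
Call a rank $p\in(0,1)$ a \emph{common gap} if the quantile functions of both type distributions jump at $p$. At such a rank no actual receiver is at the margin between the two adjacent sender types. We show that any hypothetical receiver in the gap can play that role, and that these choices determine the payoff of every agent (Theorem \ref{th:un}). Payoffs are thus unique when there is no common gap, for instance when either side has connected support. In the quasilinear model with unrestricted reactions this condition is also necessary (Corollary \ref{co:sharp}). When it holds, all D1 payoffs of approximating markets converge to the same limit (Corollary \ref{co:conv}).

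One might hope for uniqueness under the hypotheses of the existence theorem whenever there is no common gap. That statement is false. Section \ref{sec:examples} shows that none of the four additional assumptions of Theorem \ref{th:un} can simply be deleted.

\subsection{Related literature}

Criterion D1 is due to Banks and Sobel (1987) and Cho and Kreps (1987). With a single receiver, Cho and Sobel (1990) prove uniqueness for finitely many types and Ramey (1996) for an interval of types. Their arguments against pooling below the highest reaction reappear in our Lemma \ref{le:menu}, as they do in HSS. Liu and Pei (2020) study monotonicity of mixed equilibria with one receiver. Hopkins (2012) analyzes separating equilibria of a matching market using the differential methods of Mailath (1987). In Kurlat and Scheuer (2021), receivers differ in information rather than in productivity. The two papers of Han, Sam, and Shin cited above are the closest to ours.

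Our existence proof uses an idea from the Walrasian theory of adverse selection: a small perturbation keeps every market active, so that beliefs are disciplined everywhere (Gale (1992, 1996), Dubey and Geanakoplos (2002), Azevedo and Gottlieb (2017)). Here markets must clear without rationing even when a bound on reactions binds, and each action must carry a single belief. Describing non-quasilinear preferences by inverse utilities follows Demange and Gale (1985) and N\"oldeke and Samuelson (2018).

Under complete information, indeterminacy of payoffs in assignment markets goes back to Shapley and Shubik (1971). Gretsky, Ostroy, and Zame (1999) study when it disappears. The absence of a common gap is a one-dimensional relative of the non-degeneracy condition that Staudt, Hundrieser, and Munk (2022) use for uniqueness of Kantorovich potentials. Those results rest on linear programming duality. Duality is not available here, because the action needed to prove one's type depends on the payoffs of other senders. We instead compare two equilibria directly along the assortative matching.

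\section{Competitive signaling equilibrium}

Senders and receivers each have mass one. Sender types have distribution $G$, whose support $Z\subset\R$ is compact with extreme points $\zl\le\zh$. Receiver types have distribution $H$, whose support $X$ is a compact metric space. A sender takes an action $s\in S=\R_+$, and her partner takes a reaction $t\in T=[t_\ell,t_h]$. We call $(t,s)$ a \emph{contract}. The utilities $u(t,s,z)$ and $g(t,s,z,x)$ are continuous and are defined for all $t\in\R$, $s\in S$, $z\in[\zl,\zh]$, and $x\in X$. Staying out is denoted by $\eta$. It gives utility zero and is ordered below every action.

\begin{description}
\item[Assumption A] (i) $u(\cdot,s,z)$ is an increasing bijection of $\R$. The function $u$ is strictly decreasing in $s$, non-decreasing in $z$, and strictly increasing in $z$ when $s>0$. For some $\bar s$, $u(t_h,0,z)>0>u(t_h,\bar s,z)$ for all $z$.

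(ii) If $(t,s)\le(t',s')$ are distinct, $z<z'$, and $u(t',s',z)\ge u(t,s,z)$, then $u(t',s',z')>u(t,s,z')$.

(iii) $g(\cdot,s,z,x)$ is a decreasing bijection of $\R$. The function $g$ is non-decreasing in $s$ and strictly increasing in $z$.
\end{description}

Assumption A is maintained throughout. The ceiling $t_h$ is \emph{slack} if no contract with $t\ge t_h$ gives non-negative utility both to some sender and, under some belief, to some receiver. Such contracts are of no use in a trade or a deviation, so a slack ceiling represents a market without a ceiling.

An \emph{option} is either $\eta$ or a triple $k=(t,s,\nu)$, where $\nu\in\Delta(Z)$ is a belief. We write $u(k,z)=u(t,s,z)$ and $V(k,x)=\int g(t,s,z,x)\,\nu(dz)$, with $u(\eta,z)=V(\eta,x)=0$. The point mass at $z$ is $\delta_z$. Since types may be atoms, we describe choices by joint distributions.

\begin{definition}
A \emph{CSE} consists of a Borel set $S^*\subset S$ of on-path actions, measurable maps $\tau:S^*\to T$ and $\mu:S\cup\{\eta\}\to\Delta(Z)$, and distributions $\alpha$ on $Z\times(S^*\cup\{\eta\})$ and $\beta$ on $X\times(S^*\cup\{\eta\})$ with first marginals $G$ and $H$. The payoffs $U(z)$ and $\Pi(x)$ are the suprema of $u(k,z)$ and $V(k,x)$ over $\eta$ and the options $(\tau(s),s,\mu(s))$, $s\in S^*$. The following conditions hold.
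\begin{enumerate}
\item The choices of $\alpha$-almost every sender and $\beta$-almost every receiver attain their payoffs.
\item $\alpha$ and $\beta$ have the same second marginal.
\item $\mu$ is a conditional distribution of the type given the choice under $\alpha$, with $\mu(\eta)=\delta_{\zl}$ if almost everyone enters. Each $s\in S^*$ is optimal for every type in $\supp\mu(s)$.
\item There are no $s\in S\setminus S^*$, $t\in T$, $z\in Z$, and $x\in X$ with $u(t,s,z)>U(z)$ and $V((t,s,\mu(s)),x)>\Pi(x)$.
\end{enumerate}
\end{definition}

This is the notion of HSS with mixing allowed.\footnote{Stability of the matching follows from the optimality of receivers' choices. We distinguish staying out from trading at the action $0$, and we let unmatched receivers take part in deviations.} On-path actions lie below $\bar s$, so $U$ and $\Pi$ are suprema of equicontinuous families and are continuous.

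Define the \emph{ask} $a(s,z)$ by $u(a(s,z),s,z)=U(z)$, and put
\[
\theta(s)=\min_{z\in Z}a(s,z),\qquad I(s)=\arg\min_{z\in Z}a(s,z),\qquad \hat z(s)=\max I(s).
\]
Criterion D1 rules out $z$ at $s$ if some other type gains strictly from every $t\in\R$ from which $z$ gains weakly. The surviving types are those in $I(s)$. Letting $t$ range over $\R$ keeps the test from becoming vacuous where a bound on reactions binds.

\begin{definition}
A CSE is a \emph{D1 equilibrium} if $\supp\mu(s)\subset I(s)$ for every $s\in S\setminus S^*$.
\end{definition}

Proofs are collected in the appendix.

\section{Stronger monotone CSE}

For sets $Y,Y'\subset\R$, write $Y\le_cY'$ if $y\le y'$ for all $y\in Y$ and $y'\in Y'$. A correspondence is \emph{stronger monotone} if it is non-decreasing in this order (Shannon (1995)). Let $\sigma(z)=\{s:(z,s)\in\supp\alpha\}$ and $m(s)=\{x:(x,s)\in\supp\beta\}$. Beliefs are stronger monotone if $\supp\mu(s)\le_c\supp\mu(s')$ whenever $s<s'$ in $S\cup\{\eta\}$ and $s'>0$. As in HSS, who identify the two choices, $\eta$ is not compared with $0$.

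\begin{lemma}\label{le:front}
Let $U$ be any continuous function with $0\le U(z)\le u(t_h,0,z)$.
\begin{enumerate}
\item[(i)] If $z<z'$, $s<s'$, and $a(s,z')\le a(s,z)$, then $a(s',z')<a(s',z)$.
\item[(ii)] $\theta$ is continuous and strictly increasing. The set $J=\{s:\theta(s)\in T\}$ is an interval $[s_\ell,s_h]$ with $\theta(s_h)=t_h$. The correspondence $I$ has a closed graph and is stronger monotone.
\item[(iii)] If $U(z)=0$, then $a(s,z)\le a(s,z')$ for all $z'<z$. Hence $z\le\hat z(s)$ for every $s$.
\item[(iv)] If $U$ is the payoff of a CSE, then $\tau(s)=\theta(s)$ and $\supp\mu(s)\subset I(s)$ for $s\in S^*$.
\end{enumerate}
\end{lemma}

Fix a D1 equilibrium. Let $1-h$ be the mass of senders who choose $s_h$. Let $G_h$ be the type distribution of the highest $1-h$ of all senders, with $G_1=\delta_{\zh}$. The \emph{menu} $K$ of the equilibrium consists of
\begin{itemize}
\item the option $\eta$;
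\item the \emph{separating options} $(\theta(s),s,\delta_{\hat z(s)})$, $s_\ell\le s<s_h$, and their limits;
\item the \emph{pool} $\kappa=(t_h,s_h,G_h)$.
\end{itemize}
Attach types to options by setting $Z(\eta)=\{z:U(z)=0\}$, $Z(\kappa)=I(s_h)$, and $Z(k)=\{z\}$ for any other $k\in K$ with belief $\delta_z$. Order $K$ by action and, for equal actions, by mean belief. Then $K$ is a compact chain, which we may identify with a subset of $\R$.

\begin{lemma}\label{le:menu}
In a D1 equilibrium the following hold.
\begin{enumerate}
\item[(i)] The senders who choose $s_h$ are the highest $1-h$, and $\supp G_h\subset I(s_h)$. Almost every sender who chooses an action $s<s_h$ has type $\hat z(s)$.
\item[(ii)] $\Pi(x)=\max_{k\in K}V(k,x)$, and
\begin{equation}\label{eq:avail}
g(t,s,z,x)\le\Pi(x)\quad\text{whenever } s<s_h,\ t\in T,\ t\ge\theta(s),\ z\le\hat z(s).
\end{equation}
\item[(iii)] $k\mapsto Z(k)$ has a closed graph and is stronger monotone. Every $z\in Z(k)$ has $u(k,z)=U(z)$.
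\end{enumerate}
\end{lemma}

Sorting of receivers requires a single-crossing condition on their side. We state it for beliefs, since taking expectations need not preserve single crossing (Quah and Strulovici (2012)).

\begin{description}
\item[Assumption B] $X\subset\R$, and $g$ is defined, satisfies Assumption A, and is non-decreasing in $x$ on the convex hull $\overline X=[\xl,\xh]$. If $(t,s)\le(t',s')$ and $z\le\min\supp\nu'$, then $V((t',s',\nu'),x)-g(t,s,z,x)$ is single crossing in $x$: once non-negative it stays non-negative, and once positive it stays positive.
\end{description}

The single-crossing condition holds if $g$ has non-decreasing differences in $((t,s,z);x)$, as in the quasilinear model of HSS. Under Assumption B we extend $\Pi$ to $\overline X$ by $\Pi(x)=\max_KV(k,x)$. Inequality \eqref{eq:avail} remains valid on $\overline X$, because its left side is at most $V(k,x)$ for an option $k\in K$ with action $\max\{s,s_\ell\}$.

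\begin{theorem}[Stronger monotonicity and D1]\label{th:mon}\
\begin{enumerate}
\item[(i)] In every D1 equilibrium, $\sigma$, $\mu$, and $\tau$ are stronger monotone. Under Assumption B so is $m$, after a reassignment of indifferent receivers.
\item[(ii)] If $Z$ is an interval, every CSE with stronger monotone beliefs is a D1 equilibrium, once the belief at the action $0$, if that action is off path, is reset to $\delta_{\hat z(0)}$.
\item[(iii)] If $Z$ is not an interval, then for every $H$ with compact support in $\R$ there are smooth quasilinear utilities satisfying Assumptions A and B, and an interval $T$, with a stronger monotone CSE whose payoffs are those of no D1 equilibrium.
\end{enumerate}
\end{theorem}

Part (ii) is the equivalence of HSS, extended to mixed strategies. Their proof selects a type strictly between any two given types. Part (iii) shows that this restriction on $Z$ is essential. Its construction generalizes the familiar separating equilibria of the two-type model in which the high type signals more than is necessary.

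\section{Existence of a stronger monotone CSE}

\begin{theorem}[Existence]\label{th:ex}
Under Assumption A alone, a D1 equilibrium exists for all $G$, $H$, and $T$.
\end{theorem}

By Theorem \ref{th:mon}, this equilibrium is stronger monotone. The proof opens one market for each reaction on a grid and lets the required \emph{action} clear that market. The reaction rises only after the action has fallen to zero. All markets therefore remain inside $T$, and no rationing is needed at the floor or the ceiling.

\section{Unique stronger monotone CSE}

This section maintains Assumption B. Let $z(p)$ and $x(p)$ be the quantile functions of $G$ and $H$, with one-sided limits $z(p\pm)$ and $x(p\pm)$. At $p=0$ and $p=1$ both limits mean the one that is defined. A \emph{gap} of $Z$ is a pair of adjacent types $z(p-)<z(p+)$, and we identify it with its rank $p\in(0,1)$. The set of common gaps is
\[
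P=\{p:z(p-)<z(p+)\text{ and }x(p-)<x(p+)\}.
\]

\begin{definition}
In a D1 equilibrium, $\chi_p\in[x(p-),x(p+)]$ is a \emph{marginal receiver} at the gap $p$ if $\chi_p$ has optimal options $k^-,k^+\in K$ with $z(p-)\in Z(k^-)$ and $z(p+)\in Z(k^+)$.
\end{definition}

When both adjacent types separate, $\chi_p$ is indifferent between them. If $p\notin P$, the only candidate is $x(p)$. A \emph{profile} $\chi$ is an element of $\prod_{p\in P}[x(p-),x(p+)]$.

Let $\mathcal A(w,s,z)$ and $\mathcal B(\pi,s,z,x)$ be the reactions that solve $u=w$ and $g=\pi$.

\begin{description}
\item[Assumption C] The derivatives $\mathcal A_w>0$ and $\mathcal B_\pi<0$ exist and are continuous. On compact sets, $\log\mathcal A_w$ is Lipschitz in $s$ and $\log(-\mathcal B_\pi)$ is Lipschitz in $(s,z)$. The derivatives $\mathcal A_s$, $\mathcal B_s$, and $\mathcal B_z$ exist and are continuous on $s>0$.
\item[Assumption D] At least one of the following holds: (i) $g$ is strictly increasing in $s$; (ii) $Z$ is an interval; (iii) the ceiling is slack and $u(t_\ell,0,z)\le0$ for all $z$.
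\item[Assumption E] Let $k=(t,s,\delta_{\zl})$ with $t\in T$, or $k=(t_h,s,G)$. If $u(k,\zl)\ge0$ and $V(k,\xl)\ge0$, then both are zero.
\end{description}

Assumption C holds whenever $u$ and $g$ are $C^2$ with $u_t>0>g_t$. For $u=t-c(s,z)$ and $g=v(x,s,z)-t$, it asks only that $c_s$, $v_s$, and $v_z$ be continuous on $s>0$. Assumption D excludes only the combination of a gap, a signal that is not strictly productive, and a bound on reactions that may bind.

Assumption E says that the lowest pair has no surplus to divide. In the quasilinear case it holds for every $T$ if $\int v(\xl,s,z)\,dG(z)\le c(s,\zl)$ for all $s$. HSS fix the lowest match through a zero-surplus normalization and, when the ceiling binds, through costs that become infinite at $\zl$. We do not treat that degenerate boundary in general.\footnote{Their numerical examples are covered. There $u=t-s^2/z$, $g=xzs-t$, $z\in[0,1]$, $x\in[0,2]$, and $t\ge0.1$, so every mutually acceptable trade has $s,x,z\ge0.025$. Take a smooth, positive, strictly increasing $\varphi$ with $\varphi(y)=y$ for $y\ge0.01$. The utilities $t-s^2/\varphi(z)$ and $\varphi(x)\varphi(z)\varphi(s)-t$ satisfy our assumptions and change no such trade.}

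\subsection{Characterization}

\begin{theorem}[Characterization and uniqueness]\label{th:un}
Suppose that Assumptions A--E hold.
\begin{enumerate}
\item[(i)] Every D1 equilibrium has a marginal receiver at each gap of $Z$.
\item[(ii)] Every profile $\chi$ is a profile of marginal receivers of some D1 equilibrium.
\item[(iii)] Two D1 equilibria that share a profile give the same payoff to every type. If $G$ has no atoms, almost every sender also makes the same choice and receives the same reaction in both.
\end{enumerate}
In particular, D1 payoffs exist and are unique if $G$ and $H$ have no common gap.
\end{theorem}

Parts (i) and (ii) use only Assumptions A and B. Without Assumption E, part (iii) holds for equilibria that also agree on $U(\zl)$ and $\Pi(\xl)$. With atoms and no concavity, a type can be indifferent among several actions, which is why the general statement concerns payoffs.

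The idea behind (iii) is as follows. Suppose that two equilibria disagree at some rank, and measure in units of the reaction how much each side gains in the first. If the sender gains more than the receiver loses, her action cannot be higher in the first equilibrium, so her gain does not grow as the rank increases. A symmetric statement applies to the receiver's loss. Income effects change these comparisons only by a bounded factor. A disagreement that starts at zero therefore stays at zero.

\begin{corollary}[Necessity]\label{co:sharp}
Let $u=t-c(s,z)$ and $g=v(x,s,z)-t$ satisfy Assumptions A and C, with $c(0,z)=0$. Let $v$ be supermodular, strictly supermodular in $(z,x)$, and strictly increasing in $x$, with $\max_s[v(\xl,s,\zl)-c(s,\zl)]=0$. Let $t_\ell=0$ and let the ceiling be slack. Then the map from profiles to D1 payoffs is a bijection. Hence D1 payoffs are unique if and only if $G$ and $H$ have no common gap.
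\end{corollary}

\begin{corollary}[Convergence]\label{co:conv}
Suppose that Assumptions A--E hold and $P=\emptyset$, and let $(U,\Pi)$ be the D1 payoffs. Let $G_n\to G$ and $H_n\to H$ weakly, with supports in $Z$ and $\overline X$. For any D1 payoffs $(U_n,\Pi_n)$ of these markets,
\[
\max_{\supp G_n}|U_n-U|+\max_{\supp H_n}|\Pi_n-\Pi|\to0 .
\]
\end{corollary}

For example, if each side has $n$ equally likely types, the setting of Corollary \ref{co:sharp} has an $(n-1)$-parameter family of D1 payoffs. The whole family shrinks to a point as the distributions approach a limit without common gaps.

\subsection{The role of the assumptions}\label{sec:examples}

Without Assumption E, a market with one type on each side and a positive surplus admits many divisions of that surplus. Each example below has no common gap, violates just one of Assumptions B--D, and has several D1 payoffs.

\paragraph{Example 1 (Assumption B)}
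Let $Z=\{0,1,2,3\}$, $T=[0,2000]$, $u=t-(6-z)s$, and $g=v-t$. Consider two lists of contracts for types $1,2,3$:
\[
\begin{array}{lll}
\text{first:}&(s_j)=(100,200,300),&(t_j)=(600,1100,1500),\\
\text{second:}&(s'_j)=(101,202,299),&(t'_j)=(606,1111,1499).
\end{array}
\]
Type $0$ stays out. In each list, type $j-1$ is indifferent to the contract of type $j$. Thus $\theta$ has slope $6-j$ and $I(s)=\{j\}$ between the actions of $j$ and $j+1$. Let the belief be $\delta_{\hat z(s)}$.

Take a smooth $\psi$ with $\psi(y)=y$ on $[-2,2]$, $0<\psi'\le1$, and $|\psi|\le3$. A receiver has parameters $|e_j|\le20$ and $0\le f_j\le6-j$, and
\[
v(x,s,0)=\psi(s)-4,\qquad v(x,s,j)=t_j+e_j+f_j\psi(s-s_j).
\]
Interpolate $v$ smoothly and monotonically in $z$. Since $f_j\psi'\le6-j$, the best way to hire type $j$ is at her listed contract, so no off-path deviation is profitable. Hiring types $1,2,3$ yields $(e_1,e_2,e_3)$ under the first list and $(e_1+f_1-6,\ e_2+2f_2-11,\ e_3-f_3+1)$ under the second. Consider four receivers, where $0$ denotes staying out:
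\[
\begin{array}{cc|cc}
e&f&\text{first choice}&\text{second choice}\\ \hline
(-20,-20,-1/2)&(0,0,0)&0&3\\
(10,-20,21/2)&(5,0,3)&3&1\\
(10,9,-20)&(0,4,0)&1&2\\
(-20,1,-20)&(0,0,0)&2&0
\end{array}
\]
Let $x\in[0,1]$ trace a polygonal path through these four parameter vectors, and start from Lebesgue measure. The four changes of choice form a cycle through $\{0,1,2,3\}$. Positive atoms on the four receivers can therefore be chosen so that the distribution of choices is the same under both lists. Normalize to obtain $H$, and let $G$ be that distribution of choices. Both lists are D1 equilibria, with sender payoffs $(0,100,300,600)$ and $(0,101,303,602)$.

\paragraph{Example 2 (Assumption C)}
Let $G$ and $H$ be uniform on $[0,1]$ and $T=[0,4]$, with
\[
u=t-(4-z)s+2\min\{s,z\},\qquad g=2z+\min\{s,x\}-t.
\]
For $\lambda\in[2,3]$, let $\tau(s)=\lambda s$ on $[0,1]$, and let the belief be $\delta_{\min\{s,1\}}$. The sender's objective has slope $\lambda-2+z\ge0$ below $s=z$ and $\lambda-4+z\le0$ above it. The receiver's objective has slope $3-\lambda\ge0$ below $s=x$ and $2-\lambda\le0$ above it. Actions above $1$ are worth no more to receivers than the action $1$. So each $\lambda$ gives a D1 equilibrium, with $U(1)=\lambda-1$.

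\paragraph{Example 3 (Assumption D)}
Let $z\in\{1,2\}$ be equally likely, $H$ uniform on $[0,1]$, $u=t-s/z$, $g=x+z-t$, and $T=\{5/2\}$. For any $s^*\in[5/2,5]$, let type $1$ stay out, let type $2$ choose $s^*$, and let receivers above $1/2$ hire. No deviation can benefit a receiver strictly, whatever the belief. So each $s^*$ gives a D1 equilibrium.

\section{Concluding remarks}

Existence of a D1 equilibrium in a matching market with signaling rests on the ordering of senders alone. Uniqueness also needs an ordering of receivers and some smoothness, but it does not need densities, concavity, or quasilinearity. Given the boundary conditions, the only remaining source of multiplicity is a rank at which both sides of the market have a gap. The design of floors and ceilings, studied by Han, Sam, and Shin (2024b), can therefore be posed with well-defined payoffs when one side consists of finitely many classes and the other has connected support.

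\appendix
\begin{center}{\LARGE\textbf{Appendix}}\end{center}

\section{Proof of Lemma \ref{le:front}}

(i) The contract $(a(s',z),s')$ exceeds $(a(s,z),s)$ in both coordinates, and $z$ is indifferent between them. By Assumption A(ii), $u(a(s',z),s',z')>u(a(s,z),s,z')\ge U(z')$.

(ii) The ask is continuous and strictly increasing in $s$. So is $\theta$, and $I$ has a closed graph. The bounds on $U$ give $\theta(0)\le t_h<\theta(\bar s)$. If $s<s'$, $z'\in I(s)$, and $z<z'$, then (i) gives $z\notin I(s')$. Thus $I$ is stronger monotone. Consequently $I(s)$ is a singleton outside a countable set, and $I(s')$ converges to $\hat z(s)$ as $s'\downarrow s$ and to $\min I(s)$ as $s'\uparrow s$.

(iii) We have $u(a(s,z),s,z')\le u(a(s,z),s,z)=0\le U(z')$.

(iv) We have $u(\tau(s),s,z)\le U(z)$ for all $z$, with equality on $\supp\mu(s)$. \ \rule{0.5em}{0.5em}

\section{Proof of Lemma \ref{le:menu}}

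We first prove \eqref{eq:avail}. Take $s'\in(s,s_h)$ and $t'=\max\{t_\ell,\theta(s')\}$. Then $V((t',s',\mu(s')),x)\le\Pi(x)$. On path, this holds by the definition of $\Pi$. Off path, a violation would give a profitable deviation: use $t'$ if $t'>\theta(s')$, and a slightly higher reaction if $t'=\theta(s')<t_h$. All types in $\supp\mu(s')\subset I(s')$ are at least $\hat z(s)$. Letting $s'\downarrow s$ and using the monotonicity of $g$ gives \eqref{eq:avail}. This argument uses beliefs at positive actions only.

Let $z_0=\min I(s_h)$ and $z>z_0$. Then
\begin{equation}\label{eq:top}
U(z)\ge u(t_h,s_h,z)>0 .
\end{equation}
The strict inequality follows from $u(t_h,s_h,z)>U(z_0)$ if $s_h>0$, and from Assumption A(i) if $s_h=0$. Also $z\notin I(s)$ for $s<s_h$. So almost all senders above $z_0$ choose $s_h$, while almost none below $z_0$ do. Hence the senders who choose $s_h$ are the highest $1-h$. If $h<1$, then $\mu(s_h)=G_h$. If $h=1$, then $I(s_h)=\{\zh\}$. In both cases $\supp G_h\subset I(s_h)$.

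Almost every chosen action $s<s_h$ is optimal for some receiver. By \eqref{eq:avail}, he values $\mu(s)$ at least as much as $\delta_{\hat z(s)}$. Since $\supp\mu(s)\subset I(s)$ and $g$ is strictly increasing in $z$, we get $\mu(s)=\delta_{\hat z(s)}$. This proves (i).

By \eqref{eq:avail} and continuity, separating options yield at most $\Pi(x)$. So does $\kappa$ if $h<1$, as it is on path. If $s_h=0$, some type has payoff $u(t_h,0,z)>0$, so $0$ is on path, everyone chooses it, and $h=0$. Thus $h=1$ implies $s_h>0$ and $\hat z(s)\to\zh$ as $s\uparrow s_h$. Passing to the limit in \eqref{eq:avail} with $t=t_h$ gives $V(\kappa,x)\le\Pi(x)$. Conversely, every on-path option is weakly dominated by an option in $K$ with the same contract. This proves (ii).

Part (iii) follows from Lemma \ref{le:front}(ii)--(iii), with \eqref{eq:top} giving $Z(\eta)\le_cZ(\kappa)$. \ \rule{0.5em}{0.5em}

\section{Proof of Theorem \ref{th:mon}}

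We use a standard rearrangement fact, with a proof for completeness.

\begin{lemma}\label{le:sort}
Let a compact sublattice $O\subset\R^2$ carry a probability measure whose marginals have quantile functions $y(\cdot)$ and $k(\cdot)$. Then $(y(p+),k(p+))$ and $(y(p-),k(p-))$ belong to $O$ for all $p$.
\end{lemma}

\begin{proof}
Let $p<1$ and $(y,k)=(y(p+),k(p+))$. For $\epsilon>0$, the event $\{y'\le y+\epsilon\}$ has mass above $p$, and $\{k'\ge k\}$ has mass at least $1-p$. By compactness, $O$ contains a point with $y'\le y$ and $k'\ge k$. Symmetrically, it contains a point with $y'\ge y$ and $k'\le k$. It also contains points $(y,k'')$ and $(y'',k)$, since $y$ and $k$ lie in the supports of the marginals. Taking the join of $(y,k'')$ with the first point and its meet with the second gives $(y,k_1),(y,k_0)\in O$ with $k_0\le k\le k_1$. Then $(y,k)$ equals $(y'',k)\vee(y,k_0)$ if $y''\le y$, and $(y'',k)\wedge(y,k_1)$ otherwise. Left limits follow by closedness.
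\end{proof}

\paragraph{Part (i)}
By Lemma \ref{le:menu}, almost every agent chooses an option in $K$, and almost every sender has $z\in Z(k)$. So $\sigma$ is stronger monotone. The claims for $\tau$ and $\mu$ follow from Lemma \ref{le:front}.

Under Assumption B, let $O$ be the closed set of pairs $(x,k)\in\overline X\times K$ with $k$ optimal for $x$. Suppose that $(x,k),(x',k')\in O$ with $x<x'$ and $k>k'$. By single crossing, or by monotonicity in $x$ if $k'=\eta$, both receivers are indifferent between $k$ and $k'$. Hence
\begin{equation}\label{eq:lattice}
O\text{ is a closed sublattice of }\overline X\times K .
\end{equation}
By Lemma \ref{le:sort}, we may replace $\beta$ by the assortative coupling of its marginals.

\paragraph{Part (ii)}
Let $s>0$ be off path and $z\in\supp\mu(s)$. Almost every sender's type lies in the support of the belief at her own choice. So almost every sender above $z$ chooses an action above $s$, and almost every sender below $z$ makes a choice below $s$.

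Suppose that $z<\zh$. Since $Z$ is an interval, such senders approach $z$ from above, so $z\in I(s^+)$ for some $s^+\ge s$. By Lemma \ref{le:front}(i), $a(s,z)\le a(s,z')$ for all $z'>z$. If $z>\zl$, then similarly either $U(z)=0$ or $z\in I(s^-)$ for some $s^-\le s$. By Lemma \ref{le:front}(iii) or (i), $a(s,z)\le a(s,z')$ for all $z'<z$. Thus $z\in I(s)$.

If $0$ is off path, then $s_h>0$. Inequality \eqref{eq:avail}, whose proof uses only positive actions, shows that the belief $\delta_{\hat z(0)}$ creates no profitable deviation.

\paragraph{Part (iii)}
Translate types so that $\zl=\xl=1$. Let $u=t-s/z$, $g=xz-1-t$, and $T=[0,\xh\,\zh]$. For $w\in[1,\zh]$, let $n(w)=x(G(w))$ and let $\lceil w\rceil$ be the least type that is at least $w$. Give type $z$ the contract
\[
t(z)=\int_1^zn(w)\,dw,\qquad s(z)=\int_1^z\lceil w\rceil\,n(w)\,dw,
\]
and match assortatively. From the contract of $z'$, sender $z$ and receiver $x$ obtain
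\[
\int_1^{z'}n(w)\Big(1-\frac{\lceil w\rceil}{z}\Big)dw\qquad\text{and}\qquad x-1+\int_1^{z'}(x-n(w))\,dw .
\]
So the prescribed choices are optimal and yield non-negative payoffs. At any action $s$, let the belief be the highest type $z$ with $s(z)\le s$. Off path, a receiver then gains only if $t<t(z)$, in which case no sender gains. This is a stronger monotone CSE.

At a gap $p$ between $z_-$ and $z_+$, type $z_+$ is indifferent to the contract of $z_-$, so $z_+\in I(s(z_-))$. In a D1 equilibrium with the same payoffs, \eqref{eq:avail} would give $\Pi(x)\ge xz_+-1-t(z_-)$ for all $x$. But $x=x(p-)$ has payoff $xz_--1-t(z_-)$. \ \rule{0.5em}{0.5em}

\section{Proof of Theorem \ref{th:ex}}

Let $X'$ be $X$, or $\overline X$ under Assumption B. Let $G'$ and $H'$ be distributions on $Z$ and $X'$. An \emph{$\epsilon$-arrangement} for $(G',H')$ consists of a compact set $M\ni\eta$ of options with contracts in $T\times[0,\bar s]$, and distributions $\alpha$ on $Z\times M$ and $\beta$ on $X'\times M$ with first marginals $G'$ and $H'$, such that the following hold.
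\begin{enumerate}
\item[(L1)] Almost every agent's option is optimal in $M$. The second marginals of $\alpha$ and $\beta$ differ by at most $\epsilon$ in total variation.
\item[(L2)] Each $(t,s,\nu)\in M$ is optimal in $M$ for all types in $\supp\nu$. Under $\alpha$, the conditional distribution of $z$ given $(t,s,\nu)$ is $\nu$.
\item[(L3)] Any two beliefs in $M$ are equal or have supports ordered by $\le_c$.
\item[(L4)] For each $t\in T$, $M$ has an option with reaction within $\epsilon$ of $t$, or an option with action $0$ and reaction at least $t-\epsilon$.
\end{enumerate}
By Lemma \ref{le:menu}, the menu of any D1 equilibrium for $(G',H')$ gives a $0$-arrangement.

\begin{lemma}\label{le:limit}
Let $(M_n,\alpha_n,\beta_n)$ be $\epsilon_n$-arrangements for $(G_n,H_n)$, with $\epsilon_n\to0$, $G_n\to G$, and $H_n\to H$. Along a subsequence, $M_n\to M$ in the Hausdorff metric, and $\max_{M_n}u(k,\cdot)$ and $\max_{M_n}V(k,\cdot)$ converge uniformly to the payoffs of a D1 equilibrium for $(G,H)$. Every $x\in X'$ has the same optimal options in $M$ as in the menu $K$ of this equilibrium.
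\end{lemma}

\begin{proof}
Give beliefs the weak topology and make $\eta$ an isolated point. By compactness, pass to a subsequence along which $M_n\to M$, $\alpha_n\to\alpha$, and $\beta_n\to\beta$. The two value functions converge uniformly to $U=\max_Mu(k,\cdot)$ and $\Pi=\max_MV(k,\cdot)$.

The limit is a $0$-arrangement. The conditions on supports and optimality persist because each point in the support of a weak limit is a limit of points in the approximating supports. The conditional distribution in (L2) is expressed by
\[
\int f(z)\phi(k)\,d\alpha=\int\Big(\int f\,d\nu\Big)\phi(k)\,d\alpha
\]
for continuous $f$ and $\phi$ with $\phi(\eta)=0$, and this identity persists as well.

Define $\theta$, $I$, and $J$ from $U$. By (L2), each $(t,s,\nu)\in M$ has $t=\theta(s)$ and $\supp\nu\subset I(s)$. By (L4) with $t=\theta(s)$ and the strict monotonicity of $\theta$, every $s\in J$ is the action of an option in $M$. By (L3) and compactness, the beliefs attached to $s$ have a highest element $\mu(s)$. Every receiver strictly prefers it to the others. Hence $\beta$, and so $\alpha$, is carried by $\eta$ and the options $(\theta(s),s,\mu(s))$.

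Put $\mu(s)=\delta_{\hat z(s)}$ for $s\notin J$, and define $\mu(\eta)$ as in Definition 1. The map $\mu$ is measurable, since it equals $\delta_{\hat z(s)}$ outside a countable set. Let $S^*$ be the set of actions in the support of the common distribution of choices, and let $\tau=\theta$ on $S^*$. The supports of $\alpha$ and $\beta$ project onto $Z$ and $X$ and consist of optimal pairs. So $U$ and $\Pi$ are the payoffs of Definition 1, and conditions 1--3 hold.

A sender gains from a deviation only if $t>\theta(s)$. This is impossible for $s\ge s_h$. For $s\in J$, the receiver would get less than from $(\theta(s),s,\mu(s))\in M$. For $s<s_\ell$, he would get at most what he gets from $(t_\ell,s_\ell,\mu(s_\ell))\in M$. So we have a D1 equilibrium.

Finally, $M$ is closed and $I(s')\to\hat z(s)$ as $s'\downarrow s$. Hence $\mu(s)=\delta_{\hat z(s)}$ for $s_\ell\le s<s_h$. Lemma \ref{le:menu} gives $\mu(s_h)=G_h$. Thus $K\subset M$, and every option in $M\setminus K$ is strictly worse for all receivers than some option in $K$.
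\end{proof}

It remains to construct arrangements for $(G,H)$. Fix $n\ge2$, let $\epsilon=n^{-2}$, and take equally spaced reactions $t_\ell=t^1\le\dots\le t^n=t_h$. Market $j$ has a contract $y_j(\lambda_j)$ that depends continuously on $\lambda_j\in[0,1]$. It starts at $(t^j,\bar s)$, moves in a straight line to $(t^j,0)$, and then moves in a straight line to $(t_h,0)$. Market $0$ is $\eta$.

Let $d$ be a distribution on $\{0,\dots,n\}$ with $d_j\ge\epsilon$ for $j\ge1$. Put $Q_j=d_0+\dots+d_j$, and let $\nu_j(d)$ be the distribution of $z(p)$ for $p$ uniform on $[Q_{j-1},Q_j]$. The option $k_j=(y_j(\lambda_j),\nu_j(d))$ is continuous in $(\lambda,d)$. Let $q$ be another distribution on $\{0,\dots,n\}$. Map $(\lambda,q,d)$ to the set of all $(\lambda',q',d')$ such that
\begin{itemize}
\item $\lambda'$ maximizes $\sum_{j\ge1}\lambda'_j(d_j-q_j)$;
\item $q'$ is the distribution of some optimal, possibly mixed, choices of senders among $\eta,k_1,\dots,k_n$;
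\item $d'$ is $1-n\epsilon$ times such a distribution for receivers, plus $\epsilon$ in each market $j\ge1$.
\end{itemize}
This correspondence on a compact convex set has non-empty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(\lambda,q,d)$.

If $q_j>d_j$ for some $j\ge1$, then $\lambda_j=0$. No sender accepts $(t^j,\bar s)$, so $q_j=0$, a contradiction. If $q_j<d_j$ for some $j\ge1$, then $\lambda_j=1$. Every sender prefers $(t_h,0)$ to staying out, so $\sum_{i\ge1}q_i=1\ge\sum_{i\ge1}d_i$. This contradicts $q_i\le d_i$ for all $i\ge1$ and $q_j<d_j$. Hence $q=d$.

Every market is thus used by some senders. So all contracts lie on the graph of the function $\theta_n$ defined from the senders' value function. The reaction in market $j$ is therefore $\max\{t^j,\theta_n(0)\}$. This gives (L4) with error $(t_h-t_\ell)/(n-1)$ and shows that contracts are non-decreasing in $j$.

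Suppose that $j$ is optimal for $z$ and $j'<j$ is optimal for $z'>z$. If $j'\ge1$, Assumption A(ii) forces the two contracts to coincide. If $j'=0$, then $0\le u(k_j,z)\le u(k_j,z')\le0$. In both cases the two types are indifferent between $j$ and $j'$. The optimal pairs thus form a closed sublattice. By Lemma \ref{le:sort}, it is optimal for the senders with ranks in $(Q_{j-1},Q_j)$ to choose market $j$. With this assignment (L2) and (L3) hold, and (L1) holds with error at most $1/n$. Lemma \ref{le:limit} completes the proof. \ \rule{0.5em}{0.5em}

\section{Proof of Theorem \ref{th:un}(i)--(ii)}

\paragraph{Part (i)}
Let $k(p)$ be the quantile function of the equilibrium distribution of options on $K$. By Lemmas \ref{le:menu} and \ref{le:sort} and by \eqref{eq:lattice}, $k(p\pm)$ is optimal for $x(p\pm)$, and $z(p\pm)\in Z(k(p\pm))$. We record two facts.
\begin{enumerate}
\item[(F1)] If $x'\le x\le x''$, and $x'$ and $x''$ have optimal options $k'\le k''$, then $x$ has an optimal option in $[k',k'']$. This follows from \eqref{eq:lattice} by taking one join and one meet.
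\item[(F2)] If $k\in[k(p-),k(p+)]$, then $Z(k)$ contains $z(p-)$ or $z(p+)$. Indeed, an option strictly inside this interval is separating, and its type lies between these two by Lemma \ref{le:menu}(iii).
\end{enumerate}
At a gap $p$, consider the receivers in $[x(p-),x(p+)]$ who have an optimal $k$ with $z(p-)\in Z(k)$, and those who have one with $z(p+)\in Z(k)$. Both sets are closed and non-empty. By (F1) and (F2) they cover the interval. So they intersect.

\paragraph{Part (ii)}
Enumerate $P$ as $p_1,p_2,\dots$. Modify $x(\cdot)$ so that it equals $\chi_{p_i}$ on a neighborhood of $p_i$ for each $i\le n$. Choose these neighborhoods disjoint, with total length at most $1/n$. The result is the quantile function of a distribution $H_n$ on $\overline X$, and $H_n\to H$.

Take a D1 equilibrium for $(G,H_n)$. By part (i), its marginal receiver at $p_i$ is $\chi_{p_i}$ for $i\le n$, with associated options $k_n^\pm$. Apply Lemma \ref{le:limit} and fix $i$. Along a further subsequence $k_n^\pm\to k^\pm$. These limits are optimal for $\chi_{p_i}$ in $M$, hence in $K$, and $u(k^\pm,z(p_i\pm))=U(z(p_i\pm))$.

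If $k^\pm=\eta$, this equality says that $z(p_i\pm)\in Z(\eta)$. If $k^\pm$ has reaction $t_h$, it is the pool, and the equality says that $z(p_i\pm)\in Z(\kappa)$. Otherwise $k_n^\pm$ is eventually separating with belief $\delta_{z(p_i\pm)}$, and so is $k^\pm$. Thus $\chi_{p_i}$ is marginal in the limit equilibrium. \ \rule{0.5em}{0.5em}

\section{Proof of Theorem \ref{th:un}(iii)}

\subsection{The matching path}

Put $\chi_p=x(p)$ at gaps $p\notin P$. Let $\Gamma$ be the set of triples $\gamma=(p,z,x)$ with $z\in\{z(p-),z(p+)\}$ and $x\in[x(p-),x(p+)]$, subject to the following restriction at each gap:
\[
x\le\chi_p\ \text{ if }z=z(p-),\qquad x\ge\chi_p\ \text{ if }z=z(p+).
\]
Then $\Gamma$ is a compact chain in $\R^3$ that projects onto $[0,1]$, $Z$, and $\overline X$. Its only adjacent pairs are $(p,z(p-),\chi_p)<(p,z(p+),\chi_p)$.

\begin{lemma}\label{le:path}
Consider a D1 equilibrium with profile $\chi$. For each $\gamma=(p,z,x)\in\Gamma$, some $k\in[k(p-),k(p+)]$ is optimal for $x$ and has $z\in Z(k)$. The largest such option, $\hat k(\gamma)$, is non-decreasing and right-continuous on $\Gamma$. Moreover, $\hat k(\gamma)=\kappa$ if $p>h$, and $\hat k(\gamma)\ne\kappa$ if $p<h$.
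\end{lemma}

\begin{proof}
If $p$ is not a gap, use (F1) and (F2). At a gap, let $k^-$ be as in Definition 3. Monotonicity of $Z(\cdot)$ gives $k^-\le k(p+)$. By \eqref{eq:lattice}, we may replace $k^-$ by $\max\{k^-,k(p-)\}$. Then $z(p-)\in Z(k)$ for all $k\in[k(p-),k^-]$, and (F1) handles $x\le\chi_p$. The case $x\ge\chi_p$ is symmetric.

The set of admissible options has a closed graph in $\gamma$, so $\hat k$ is well defined. Suppose that $\gamma<\gamma'$ and $\hat k(\gamma)>\hat k(\gamma')$. Then $p=p'$, and $z=z'$ by monotonicity of $Z(\cdot)$. By \eqref{eq:lattice}, $\hat k(\gamma)$ is admissible at $\gamma'$, a contradiction. So $\hat k$ is non-decreasing. Its right limit at $\gamma$ is admissible and at least $\hat k(\gamma)$, hence equal to it. The last claim holds because the greatest option $\kappa$ has mass $1-h$.
\end{proof}

An optimal option with action $s_h$ must be $\kappa$. So $\hat k(\gamma)$ is $\eta$, or $\kappa$, or an option $(t,s,\delta_z)$ with $t<t_h$. In the last case we say that the equilibrium \emph{separates at} $\gamma$. Under Assumption D(iii), $\hat k(\gamma)$ is never $\kappa$.

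Now take two D1 equilibria with profile $\chi$, indexed by $1$ and $2$. At the bottom $(0,\zl,\xl)$ of $\Gamma$, each $\hat k_i$ is $\eta$ or an option of the kind in Assumption E. Hence $U_i(\zl)=\Pi_i(\xl)=0$. From here on we use only that the two equilibria agree on these two payoffs.

\begin{lemma}\label{le:slack}
Suppose that equilibrium $i$ separates at $\gamma=(p,z,x)$ with contract $(t,s)$. Let $j$ be the other equilibrium, and suppose that $\hat z_j(s)\ge z$ and $U_i(z)\ge U_j(z)$. Then $\Pi_i(x)\le\Pi_j(x)$, with strict inequality if $U_i(z)>U_j(z)$.
\end{lemma}

\begin{proof}
We have $\theta_j(s)\le a_j(s,z)\le t<t_h$. So \eqref{eq:avail} gives $\Pi_i(x)=g(t,s,z,x)\le\Pi_j(x)$.

Let $U_i(z)>U_j(z)$, so that $\theta_j(s)<t$. If $t>t_\ell$, apply \eqref{eq:avail} with a slightly lower reaction. Suppose that $t=t_\ell$. Under D(i), apply \eqref{eq:avail} with a slightly higher action. Under D(iii), $U_i(z)=u(t_\ell,s,z)\le0$, which is impossible. Under D(ii), note that $z>\zl$ and $U_i(z)>0$. A positive mass of types just below $z$ therefore enters in equilibrium $i$. Their actions are at most $s$ by monotonicity of $I_i$, and at least $s$ because $\theta_i(s)=t_\ell$. This contradicts Lemma \ref{le:menu}(i).
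\end{proof}

Say that the equilibria \emph{agree at} $(p,z,x)$ if $U_1(z)=U_2(z)$ and $\Pi_1(x)=\Pi_2(x)$. By continuity there is a largest $\gamma^*=(p^*,z^*,x^*)\in\Gamma$ such that they agree at every $\gamma\le\gamma^*$. We suppose that $\gamma^*$ is not the top of $\Gamma$ and derive a contradiction in each case below. We write $s_h^i$ for the action $s_h$ of equilibrium $i$.

\subsection{The point $\gamma^*$ has a successor}

The successor is $\gamma^+=(p^*,z_+,x^*)$, where $z^*<z_+$ is a gap. The equilibria disagree at $\gamma^+$, so we may assume that $U_1(z_+)>U_2(z_+)$. Then $\hat k_1(\gamma^+)\ne\eta$. Let $(t,s)$ be its contract. For every type $z\le z^*$,
\[
a_2(s,z)=a_1(s,z)\ge t>a_2(s,z_+).
\]
Hence $\theta_2(s)<t$ and $\min I_2(s)\ge z_+$. If $t<t_h$, Lemma \ref{le:slack} contradicts $\Pi_1(x^*)=\Pi_2(x^*)$.

If $t=t_h$, then $\hat k_1(\gamma^+)=\kappa_1$, so $h_1\le p^*$. Also D(i) must hold, since D(ii) and D(iii) are excluded. We have $s_h^2>s=s_h^1$, so all types in $\supp G_{h_2}\subset I_2(s_h^2)$ are at least $z_+$. Thus $h_2\ge p^*\ge h_1$. It follows that $\Pi_2(x^*)\ge V(\kappa_2,x^*)>V(\kappa_1,x^*)=\Pi_1(x^*)$, a contradiction.

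\subsection{One equilibrium pools at $\gamma^*$}

We may assume that $\hat k_1(\gamma^*)=\kappa_1$ and $h_1\le h_2$. Indeed, if $h_2<h_1\le p^*$, then equilibrium $2$ also pools at $\gamma^*$ and we exchange the labels. Since $\theta_2(s_h^1)\le a_2(s_h^1,z^*)=t_h$, we have $s_h^2\ge s_h^1$. Therefore
\[
\Pi_2(x^*)\ge V(\kappa_2,x^*)\ge V(\kappa_1,x^*)=\Pi_1(x^*)=\Pi_2(x^*).
\]
Equality forces $G_{h_1}=G_{h_2}$. Under D(i) it also forces $s_h^1=s_h^2$. Under D(ii), $p^*\ge h_1$ gives $z^*\in\supp G_{h_1}=\supp G_{h_2}$. Then $u(t_h,s_h^i,z^*)=U_i(z^*)$ for both $i$, and again $s_h^1=s_h^2$.

So the pools coincide, and the common pool is optimal for $z^*$ and $x^*$ in both equilibria. By \eqref{eq:lattice} it is optimal for all $x\ge x^*$. By \eqref{eq:top} and monotonicity of $I_i$, it is optimal for all $z\ge z^*$. The equilibria thus agree on all of $\Gamma$, a contradiction.

\subsection{The remaining case}

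Now $\gamma^*$ is a limit of higher points of $\Gamma$, and neither equilibrium pools at $\gamma^*$. By right-continuity there is $\bar\gamma>\gamma^*$ such that, on $[\gamma^*,\bar\gamma]$, each equilibrium either has $\hat k_i=\eta$ throughout or separates throughout. We show that the equilibria agree on this interval, after lowering $\bar\gamma$ if necessary.

This is immediate if $\hat k_1=\hat k_2=\eta$. Suppose that $\hat k_2=\eta$ and equilibrium $1$ separates. Then $U_2(z)=\Pi_2(x)=0$, and Lemma \ref{le:front}(iii) gives $\hat z_2(s)\ge z$ for every $s$. Lemma \ref{le:slack} and $\Pi_1\ge0$ yield $U_1(z)=\Pi_1(x)=0$.

It remains to treat the case in which both separate, with contracts $(t_i(\gamma),s_i(\gamma))$. Put $r=\max\{s_1,s_2\}$. Agreement at $\gamma^*$ gives $\theta_j(s_i(\gamma^*))\le t_i(\gamma^*)<t_h$ for all $i$ and $j$. Lowering $\bar\gamma$, we may therefore assume that $r(\bar\gamma)<\min\{s_h^1,s_h^2\}$. We may also assume that each $s_i$ is either identically zero or everywhere positive on $(\gamma^*,\bar\gamma]$.

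Define the \emph{bid} $b_i(s,z,x)=\mathcal B(\Pi_i(x),s,z,x)$. By \eqref{eq:avail},
\begin{equation}\label{eq:bid}
b_i(s,z,x)\le a_i(s,z)\quad\text{if }s\in J_i,\ s<s_h^i,\ z\le\hat z_i(s).
\end{equation}
At $\gamma=(p,z,x)$, this applies to all $s\in[s_i(\gamma),r(\bar\gamma)]$, with equality at $s=s_i(\gamma)$.

Put $\Phi=a_1-a_2$ and $\Psi=b_1-b_2$, and let a superscript $+$ denote the positive part. These differences are integrals of $\mathcal A_w$ and $\mathcal B_\pi$ between the two payoffs. By Assumption C, there is a constant $L$ such that, for actions in $[0,\bar s]$,
\begin{equation}\label{eq:lip}
\Phi^+(s',z)\le e^{L|s'-s|}\Phi^+(s,z),\qquad \Psi^+(s',z',x)\le e^{L(|s'-s|+|z'-z|)}\Psi^+(s,z,x).
\end{equation}
Define
\[
W(\gamma)=\max\{\Phi^+(r(\gamma),z),\ \Psi^+(r(\gamma),z,x)\}.
\]
Then $W(\gamma)=0$ exactly when $U_1(z)\le U_2(z)$ and $\Pi_1(x)\ge\Pi_2(x)$. By continuity of payoffs, $W(\gamma)\to0$ as $\gamma\downarrow\gamma^*$.

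Fix $\gamma_0\in(\gamma^*,\bar\gamma]$. On $[\gamma_0,\bar\gamma]$ each $s_i$ is identically zero or bounded away from zero. Call a pair $\gamma<\gamma'$ in this interval an \emph{$\epsilon$-step} if the two points are adjacent or if $(z'-z)+(x'-x)\le\epsilon$. Primes denote values at $\gamma'$. We claim that there is a function $\omega$, with $\omega(\epsilon)\to0$ as $\epsilon\to0$, such that every $\epsilon$-step satisfies
\begin{equation}\label{eq:step}
W(\gamma')\le e^{L\Delta}\big(W(\gamma)+\omega(\epsilon)\Delta\big),\qquad \Delta=(s_1'-s_1)+(s_2'-s_2)+(z'-z).
\end{equation}
We take $\omega$ to be a common modulus of continuity of $\mathcal A_s(U_2(z),s,z)$ in $z$, and of $\mathcal B_s$ and $\mathcal B_z$ at $(\Pi_1(x),s,z,x)$ in $x$, for actions between the positive lower bounds just mentioned and $\bar s$.

\paragraph{Case 1: $s_1'\le s_2'$}
At $r'=s_2'$ we have $b_2=a_2$ and $b_1\le a_1$ for the pair $(z',x')$. Hence $W(\gamma')=\Phi^+(r',z')$. Let $y=\max\{s_1',s_2\}$, which lies in $[r,r']$. Since $z'\in I_1(s_1')$, Lemma \ref{le:front}(i) gives
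\[
a_1(y,z')\le a_1(y,z).
\]
If $a_2(y,z')\ge a_2(y,z)$, then $\Phi(y,z')\le\Phi(y,z)$, and \eqref{eq:lip} gives \eqref{eq:step}. Suppose instead that $a_2(y,z')<a_2(y,z)$. Since $z\in I_2(s_2)$, we then have $y=s_1'>s_2$. In particular $s_2$ is not identically zero.

If $z'-z\le\epsilon$, the function $a_2(\cdot,z')-a_2(\cdot,z)$ is non-negative at $s_2$ and has slope at least $-\omega(\epsilon)$ on $[s_2,y]$. So $\Phi(y,z')\le\Phi(y,z)+\omega(\epsilon)\Delta$, and \eqref{eq:lip} gives \eqref{eq:step}.

Otherwise the points are adjacent, so $x'=x$ and no type lies between $z$ and $z'$. The set $I_2(y)$ lies weakly above $z$ and does not contain $z$. Hence $\hat z_2(y)\ge z'$, and \eqref{eq:bid} gives $b_2(y,z',x)\le a_2(y,z')$. Also $b_1(y,z',x)=a_1(y,z')$, because $y=s_1'$. Thus $\Phi(y,z')\le\Psi(y,z',x)$. Applying both inequalities in \eqref{eq:lip} gives \eqref{eq:step}.

\paragraph{Case 2: $s_2'<s_1'$}
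Now \eqref{eq:bid} gives $W(\gamma')=\Psi^+(r',z',x')$. If $x'=x$, then \eqref{eq:step} follows from \eqref{eq:lip}. Otherwise $x'-x\le\epsilon$. Let $y=\max\{s_2',s_1\}$, which lies in $[r,r']$. We first show that
\begin{equation}\label{eq:b2}
b_2(y,z',x')\ge t:=b_2(y,z',x).
\end{equation}
If $t\le t_2'$, this holds because $b_2(y,z',x')\ge b_2(s_2',z',x')=t_2'$. If $t>t_2'$, note that $g(t,y,z',x)=\Pi_2(x)\ge g(t_2',s_2',z',x)$. Assumption B then gives $g(t,y,z',x')\ge g(t_2',s_2',z',x')=\Pi_2(x')$, which is \eqref{eq:b2}.

In equilibrium $1$, receiver $x'$ could take the option of $x$. So $b_1(\cdot,\cdot,x')-b_1(\cdot,\cdot,x)$ is non-positive at $(s_1,z)$. Since $s_1'>0$, the function $s_1$ is not identically zero. Both partial derivatives of this difference are therefore at most $\omega(\epsilon)$ along the segment from $(s_1,z)$ to $(y,z')$. Together with \eqref{eq:b2}, this gives
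\[
\Psi(y,z',x')\le\Psi(y,z',x)+\omega(\epsilon)\Delta .
\]
Now \eqref{eq:lip} gives \eqref{eq:step}.

\paragraph{Conclusion}
The map $\gamma\mapsto p+z+x$ identifies $\Gamma$ with a compact subset of $\R$. So for any $\gamma\in(\gamma_0,\bar\gamma]$ and $\epsilon>0$, finitely many $\epsilon$-steps lead from $\gamma_0$ to $\gamma$. By monotonicity, their increments $\Delta$ sum to at most $\Lambda=2\bar s+\zh-\zl$. Iterating \eqref{eq:step} yields
\[
W(\gamma)\le e^{L\Lambda}\big(W(\gamma_0)+\omega(\epsilon)\Lambda\big).
\]
Let $\epsilon\to0$, and then let $\gamma_0\downarrow\gamma^*$. The constant $L$ does not depend on $\gamma_0$, so $W(\gamma)=0$. Exchanging the two equilibria gives the opposite inequalities. They therefore agree on $[\gamma^*,\bar\gamma]$, which contradicts the choice of $\gamma^*$. Hence $U_1=U_2$ on $Z$ and $\Pi_1=\Pi_2$ on $\overline X$.

Finally, suppose that $G$ has no atoms. The common payoff $U$ determines $\theta$, $I$, and $Z(\eta)$. By Lemma \ref{le:menu}(iii), at most one type in $Z(\eta)$ belongs to $Z(k)$ for some $k\ne\eta$. So almost every sender enters if and only if $U(z)>0$. Since $I$ is stronger monotone, only countably many types belong to $I(s)$ for more than one $s$. Almost every entrant thus has the same action, and the same reaction $\theta(s)$, in both equilibria. \ \rule{0.5em}{0.5em}

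\section{Proofs of Corollaries \ref{co:sharp} and \ref{co:conv}}

\paragraph{Corollary \ref{co:sharp}}
Assumptions B, D(iii), and E hold. By Theorem \ref{th:un}, the map from profiles to payoffs is well defined and onto. Suppose that two profiles with $\chi_p<\chi'_p$ give the same payoffs. The ceiling is slack, so $h=1$ and the two equilibria have the same menu.

Receiver $\chi_p$ has an optimal $k^+$ with $z(p+)\in Z(k^+)$, and receiver $\chi'_p$ has an optimal $k^-$ with $z(p-)\in Z(k^-)$. Neither is the pool, and $k^-\le k^+$. If $k^-<k^+$, then $V(k^+,x)-V(k^-,x)$ is strictly increasing in $x$, which contradicts optimality. So $k^-=k^+$. This common option has two attached types, so it is $\eta$. Hence $U(z(p+))=\Pi(\chi'_p)=0$.

By hypothesis, some contract $(t,s)$ gives zero to both $\zl$ and $\xl$, and it has $0\le t<t_h$. Then $\theta(s)\le a(s,z(p+))\le t$, and $\hat z(s)\ge z(p+)$ by Lemma \ref{le:front}(iii). So \eqref{eq:avail} gives $\Pi(\chi'_p)\ge g(t,s,z(p+),\chi'_p)>0$, a contradiction. \ \rule{0.5em}{0.5em}

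\paragraph{Corollary \ref{co:conv}}
The menus of the approximating equilibria give $0$-arrangements. By Lemma \ref{le:limit}, every subsequence has a further subsequence along which their value functions converge uniformly to D1 payoffs for $(G,H)$. By Theorem \ref{th:un}, these limits are $U$ and $\Pi$. \ \rule{0.5em}{0.5em}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Azevedo, E. M., and D. Gottlieb (2017), ``Perfect Competition in Markets with Adverse Selection,'' \emph{Econometrica} 85, 67--105.

Banks, J. S., and J. Sobel (1987), ``Equilibrium Selection in Signaling Games,'' \emph{Econometrica} 55, 647--661.

Cho, I.-K., and D. M. Kreps (1987), ``Signaling Games and Stable Equilibria,'' \emph{Quarterly Journal of Economics} 102, 179--221.

Cho, I.-K., and J. Sobel (1990), ``Strategic Stability and Uniqueness in Signaling Games,'' \emph{Journal of Economic Theory} 50, 381--413.

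Demange, G., and D. Gale (1985), ``The Strategy Structure of Two-Sided Matching Markets,'' \emph{Econometrica} 53, 873--888.

Dubey, P., and J. Geanakoplos (2002), ``Competitive Pooling: Rothschild--Stiglitz Reconsidered,'' \emph{Quarterly Journal of Economics} 117, 1529--1570.

Gale, D. (1992), ``A Walrasian Theory of Markets with Adverse Selection,'' \emph{Review of Economic Studies} 59, 229--255.

Gale, D. (1996), ``Equilibria and Pareto Optima of Markets with Adverse Selection,'' \emph{Economic Theory} 7, 207--235.

Gretsky, N. E., J. M. Ostroy, and W. R. Zame (1999), ``Perfect Competition in the Continuous Assignment Model,'' \emph{Journal of Economic Theory} 88, 60--118.

Han, S., A. Sam, and Y. Shin (2024a), ``Monotone Equilibrium in Matching Markets with Signaling,'' \emph{Journal of Economic Theory}, article 105801; arXiv:2109.03370.

Han, S., A. Sam, and Y. Shin (2024b), ``Optimal Wage Band for Job Matching with Signaling,'' arXiv:2406.01886.

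Hopkins, E. (2012), ``Job Market Signaling of Relative Position, or Becker Married to Spence,'' \emph{Journal of the European Economic Association} 10, 290--322.

Kurlat, P., and F. Scheuer (2021), ``Signalling to Experts,'' \emph{Review of Economic Studies} 88, 800--850.

Liu, S., and H. Pei (2020), ``Monotone Equilibria in Signaling Games,'' \emph{European Economic Review} 124, 103408.

Mailath, G. J. (1987), ``Incentive Compatibility in Signaling Games with a Continuum of Types,'' \emph{Econometrica} 55, 1349--1365.

N\"oldeke, G., and L. Samuelson (2018), ``The Implementation Duality,'' \emph{Econometrica} 86, 1283--1324.

Quah, J. K.-H., and B. Strulovici (2012), ``Aggregating the Single Crossing Property,'' \emph{Econometrica} 80, 2333--2348.

Ramey, G. (1996), ``D1 Signaling Equilibria with Multiple Signals and a Continuum of Types,'' \emph{Journal of Economic Theory} 69, 508--531.

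Shannon, C. (1995), ``Weak and Strong Monotone Comparative Statics,'' \emph{Economic Theory} 5, 209--227.

Shapley, L. S., and M. Shubik (1971), ``The Assignment Game I: The Core,'' \emph{International Journal of Game Theory} 1, 111--130.

Staudt, T., S. Hundrieser, and A. Munk (2022), ``On the Uniqueness of Kantorovich Potentials,'' arXiv:2201.08316.

\endgroup
\end{document}
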